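\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Node repair on graphs with an all-powerful adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study node repair in a storage system placed on a graph when $t$ unknown nodes can falsify both what they store and what they relay. Intermediate processing makes repair on graphs efficient, but it allows one corrupted relay to alter the contributions of many helpers. We show that it can be made secure at a constant-factor cost, with zero error and against an omniscient adversary. For MSR codes of length $n$ with node size $l$ and $r\ge 3t$ parities, any node of a $\kappa$-connected graph, $\kappa\ge 3t$, can be repaired by transmitting $O(nl/r+nl/\kappa)$ symbols in total. The implied constant is absolute, and this order is the best possible over $\kappa$-connected graphs even without an adversary. The construction applies to every linear code that corrects $t$ errors during repair, and it does not change the stored data.

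We also find the connectivity at which such repair becomes possible. With feedback from the failed node, a cost linear in $n$ is attainable at connectivity $2t+1$, while at $2t$ repair can be impossible. For linear protocols the threshold is $4t+1$, and at $4t$ the cost can be quadratic in $n$.
\end{abstract}

\section{Introduction}
Regenerating codes protect a file stored on $n$ nodes so that a lost node can be rebuilt from a small amount of data supplied by the others \cite{Dimakis,Survey}. Suppose that each node holds $l$ symbols and that the code is MDS with $r=n-k$ parity nodes. Then repair requires at least $(n-1)l/r$ symbols, and minimum storage regenerating (MSR) codes attain this value \cite{YB}. This count assumes that every helper has a direct link to the failed node and that every helper tells the truth. In this paper we drop both assumptions.

\subsection{Graph-constrained storage systems}
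Patra and Barg \cite{PB22,PB24} placed the nodes on the vertices of a graph and charged for every symbol on every edge that it crosses. If the helper data is merely relayed, the cost grows with the distances to the failed node and can be quadratic in $n$. They showed that a relay can instead add up suitable linear images of the data passing through it, so that no edge carries more than $l$ symbols. This technique is called \emph{intermediate processing} (IP). It keeps the cost linear in $n$ on every connected graph.

\subsection{Repair in the presence of adversarial nodes}
Errors during repair are well studied for fully connected systems \cite{PER,RSRK,YB}. There, $t$ lying helpers are overcome by contacting $2t$ additional ones.

For graphs, \cite{PB24} distinguishes two adversaries. A \emph{limited-power} adversary changes the contents of $t$ nodes, which go on computing and relaying correctly. For this case, \cite{PB24} uses an outer rank-metric code to repair the systematic nodes, at some loss of rate, and asks for a solution that covers all the nodes. An \emph{all-powerful} adversary also controls whatever its nodes transmit. This case is left open in \cite{PB24}. It is a form of network coding with adversarial nodes, where cutset bounds need not be tight and linear codes need not be optimal \cite{KTT}.

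The obstacle is that a relay holding a partial sum can add any vector to it, whereas the code protects only against errors in a few individual contributions. Two remedies suggest themselves. One is to send each contribution separately along $2t+1$ or more disjoint paths \cite{Dolev}, which gives up IP. The other is to compute the sum along many spanning trees, with each vertex an inner vertex of few of them. This calls for a fractional packing of connected dominating sets. A $\kappa$-connected graph is only guaranteed to have such a packing of size $\Theta(\kappa/\log n)$ \cite{CGK}, so this approach needs connectivity of order $t\log n$.

\subsection{Overview of the results}
Take any linear code that corrects $t$ errors during repair in the fully connected setting, with $d$ helpers sending $\beta$ symbols each. In Sec.~\ref{sec:model} we compress the helper data into one sum of $l+2t\beta$ symbols. This already handles the limited-power adversary for all nodes, with no loss of rate.

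In Sec.~\ref{sec:relays} we show how to compute a sum when a given set of vertices is trusted and the others are not. In Sec.~\ref{sec:repair} we remove the need for trusted vertices and obtain our main result. On every $\kappa$-connected graph with $\kappa>2t$, a node can be repaired with zero error against an all-powerful adversary at a cost of at most
\begin{equation}\label{eq:main}
5d\beta+\frac{13\,n\,(l+2t\beta)}{\kappa-2t}
\end{equation}
symbols per codeword (Theorem~\ref{thm:feedback}). The protocol uses feedback from the failed node. If $\kappa>4t$, a linear protocol achieves \eqref{eq:main} with $\kappa-4t$ in the denominator (Theorem~\ref{thm:linear}). Running the construction backwards distributes the shares of a secret over a general network with linear communication.

In Sec.~\ref{sec:lower} we show that \eqref{eq:main} has the optimal order for MSR codes with $r,\kappa\ge3t$. If also $\kappa\ge r$, then on \emph{every} such graph, whatever its diameter, the cost is within an absolute constant of the bandwidth $(n-1)l/r$ of a fully connected system with no adversary. We further show that both thresholds, $2t+1$ and $4t+1$, are exact.

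The construction builds on several known ideas. The passage from graphs to oriented hypergraphs follows work on element connectivity and multicasting \cite{HO,CS,FKK,KL}. Summation as the reverse of multicast appears in \cite{RD}, and hiding a subspace from a few links is the method of secure network coding \cite{CY}. Sampling vertex sets that are likely to be fault-free is used for fault-tolerant spanners \cite{DK}. Removing nodes that disagree is a standard device in secure computation and Byzantine broadcast \cite{HMP,LV}. What we add is a way to combine these tools that loses neither a factor of $\log n$ nor any connectivity.

\section{The Repair Problem and the Limited-Power Adversary}\label{sec:model}
\subsection{The model}
Let $\cC\subset(F^l)^n$ be a linear code over a finite field $F$. Coordinate $c_v$ of a codeword $c$ is stored at vertex $v$ of a graph $G=(V,E)$, $|V|=n$. Node $f$ has failed, and its replacement, also called $f$, is honest.

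The adversary controls an unknown set $T\subset V\setminus\{f\}$ with $|T|\le t$. It knows all the data and all the messages, and the nodes of $T$ may send anything. A missing or malformed message is read as zero. A repair protocol is deterministic and must always return $c_f$.

The system stores many codewords, and a protocol may repair any fixed number of them together. Its \emph{cost} is the largest total number of symbols that it prescribes to be sent over all the edges, divided by the number of codewords. A protocol is \emph{linear} if it is a fixed sequence of transmissions, each of which is a linear function of what the sender stores and has received. The final decoding at $f$ is unrestricted. In a protocol \emph{with feedback}, $f$ may also send instructions that change the later transmissions.

\begin{definition}
The graph $G$ is \emph{$\kappa$-connected to $f$} if $G-Q$ is connected for every $Q\subset V\setminus\{f\}$ with $|Q|<\kappa$.
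\end{definition}
A $\kappa$-connected graph has this property for every $f$. By Menger's theorem, the property implies that each vertex not adjacent to $f$ has $\kappa$ internally disjoint paths to $f$, and hence at least $\kappa$ neighbors.

\begin{definition}
A \emph{$t$-resilient repair scheme} for $f$ is a family of $\beta_v\times l$ matrices $S_v$, $v\ne f$, with the following property: if $c\in\cC$ and $S_vc_v\ne0$ for at most $2t$ vertices $v$, then $c_f=0$.
\end{definition}
This is the condition for $f$ to recover $c_f$ when it receives the vectors $S_vc_v$ directly and $t$ of them are wrong. The download may be nonuniform, and $\beta_v=0$ if $v$ is not a helper. We write
$$
\gamma=\sum_v\beta_v,\qquad \rho=l+\max_{|T|\le2t}\sum_{v\in T}\beta_v .
$$
Every MDS code with $r>2t$ has such a scheme with $\beta_v=l$ for $k+2t$ helpers. The error-resilient MSR codes of \cite{YB} have one with $\beta_v=l/(r-2t)$ for all $v\ne f$.

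Several codewords over $F$ can be viewed as one codeword over an extension field. This preserves $t$-resilience, which is a condition on ranks, and it preserves the cost. We therefore take $F$ as large as needed. We often use the fact that over a large field, finitely many subspaces of dimension at most $a$ in $F^m$ all meet some subspace of dimension $m-a$ only in zero.

\subsection{Compressing the helper data}
Given matrices $A_v$ with a common number of rows, let $A_T$ denote the sum of the column spaces of $A_v$, $v\in T$.

\begin{lemma}\label{lem:syndrome}
For every $t$-resilient scheme there are $\rho\times\beta_v$ matrices $A_v$ such that $\sigma(c):=\sum_vA_vS_vc_v$ satisfies
\begin{equation}\label{eq:syndrome}
c\in\cC,\quad |T|\le2t,\quad \sigma(c)\in A_T\quad\Longrightarrow\quad c_f=0 .
\end{equation}
\end{lemma}
\begin{proof}
Write $Sc=(S_vc_v)_v\in F^\gamma$. Let $D=S\cC$ and $D_0=\{Sc:c\in\cC,\ c_f=0\}$, so that $\dim D/D_0\le l$. Let $E_T\subset F^\gamma$ be the space of vectors supported on the blocks in $T$. For $|T|\le 2t$ the space $(D+E_T)/D_0$ has dimension at most $\rho$. Hence there is a linear map $A=(A_v)_v:F^\gamma\to F^\rho$ that vanishes on $D_0$ and is injective on all these quotients.

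Suppose that $\sigma(c)=Ae$ with $e\in E_T$. Then $Sc-e=Sc'$ for a codeword $c'$ with $c'_f=0$. Thus $S(c-c')\in E_T$, and $t$-resilience gives $c_f=c'_f=0$.
\end{proof}

\begin{corollary}\label{cor:limited}
Fix a spanning tree of $G$ rooted at $f$. Against a limited-power adversary, $f$ can be repaired so that each vertex $v$ sends $\min\{\rho,\sum_u\beta_u\}$ symbols to its parent, the sum being over the subtree of $v$.
\end{corollary}
\begin{proof}
A vertex forwards the vectors $S_uc_u$ of its subtree if they have at most $\rho$ symbols in total. Otherwise it sends the sum of the vectors $A_uS_uc_u$ over the subtree. Then $f$ obtains some $y\in\sigma(c)+A_T$. It finds any $c'\in\cC$ and $T'$ with $|T'|\le t$ and $y\in\sigma(c')+A_{T'}$. Since $\sigma(c-c')\in A_{T\cup T'}$, we have $c'_f=c_f$.
\end{proof}

\begin{example}
For uniform download, $\rho=l+2t\beta$, the quantity in the adversarial cutset bound of \cite[Sec.~VI]{PB24}. In the ten-node example given there, a systematic node is repaired with $85$ transmissions by a concatenated code of node size $25$. Corollary~\ref{cor:limited} uses the same $85$ transmissions with the original node size $l=15$ (here $\beta=5$, $t=1$), and the failed node need not be systematic.
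\end{example}

Against an all-powerful adversary, our task is thus to compute $\sigma(c)$ so that the error stays in $A_T$.

\section{Summation Through Untrusted Relays}\label{sec:relays}
\subsection{Schedules and their reversal}
It is convenient to design a summation protocol backwards, as a process that spreads vectors away from $f$.

\begin{definition}
A \emph{schedule} in $F^m$ starts with the subspaces $K_f=F^m$ and $K_v=0$, $v\ne f$. In each step a vertex $u$ passes a vector $g\in K_u\setminus K_v$ to a neighbor $v$, and $g$ is added to the span $K_v$. From now on $K_v$ denotes the final subspace, and $K_T=\sum_{v\in T}K_v$.
\end{definition}
The number of steps is $\sum_{v\ne f}\dim K_v$.

\begin{lemma}\label{lem:reverse}
Given a schedule, suppose that each vertex $v$ holds a vector $x_v\in K_v$. There is a linear protocol, sending one symbol per step of the schedule, with the following property. For any $T\not\ni f$ and any behavior of $T$, vertex $f$ ends with a vector in $\sum_{v\notin T}x_v+K_T$.
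\end{lemma}
\begin{proof}
The vectors passed to $v\ne f$ form a basis of $K_v$, and $v$ keeps $x_v$ expanded in this basis. We undo the steps in reverse order. If $u$ passed $g$ to $v$, then $v$ sends to $u$ the current coefficient $a$ of $g$ and subtracts $ag$ from $x_v$, while $u$ adds $ag$ to $x_u$. If $u\ne f$, then $g$ lies in the span of the vectors passed to $u$ earlier, so only coefficients that $u$ has not yet sent are changed. At the end, $x_v=0$ for every honest $v\ne f$.

The sum of the vectors held outside $T$ changes only when exactly one of $u,v$ is in $T$. It then changes by a multiple of $g$, and $g\in K_u\cap K_v\subset K_T$.
\end{proof}
Thus $\dim K_v$ measures both the traffic due to $v$ and the damage that $v$ can do.

\subsection{Schedules with small subspaces at the relays}
Fix a set $Z\ni f$ of \emph{terminals}. We want a schedule in which the terminals receive everything and the other vertices receive little. We need three tools.

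In a multigraph, call $Z$ \emph{$\kappa$-element-connected} if the terminals stay in one component after deleting any set of fewer than $\kappa$ edges and nonterminal vertices.

\begin{lemma}[\cite{HO,CS}]\label{lem:element}
If $Z$ is $\kappa$-element-connected and an edge joins two nonterminals, then either deleting or contracting this edge leaves $Z$ $\kappa$-element-connected.
\end{lemma}

An \emph{orientation} $O$ of a hypergraph selects one vertex of each hyperedge as its tail. Let $\delta_O(X)$ be the number of hyperedges that meet $X$ and have their tail outside $X$. The next lemma is a fractional form of known orientation theorems \cite{FKK,KL}. A proof is given in the Appendix.

\begin{lemma}\label{lem:orient}
Suppose that for every nonempty $X\subset Z\setminus\{f\}$, at least $\kappa$ hyperedges of a hypergraph on $Z$ meet both $X$ and $Z\setminus X$. Then there are orientations $O_1,\dots,O_p$ such that $\sum_{j}\delta_{O_j}(X)\ge p\kappa/2$ for all such $X$.
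\end{lemma}

\begin{lemma}[Linear multicast \cite{ACLY,LYC}]\label{lem:multicast}
In a finite acyclic directed multigraph, suppose that every cut between the source and any one of the sinks has at least $m$ arcs. Over every large enough field, one can label the arcs with vectors in $F^m$ so that the labels entering each sink span $F^m$, and each label leaving a vertex other than the source is in the span of the labels entering it.
\end{lemma}

\begin{proposition}\label{prop:schedule}
Let $G$ be $\kappa$-connected to $f$, let $f\in Z\subset V$, and let $0<\varepsilon<1/2$. For every large enough $L$, over every large enough field, there is a schedule in $F^m$, $m=\lfloor(\kappa/2-\varepsilon)L\rfloor$, such that
$$
K_v=F^m\quad(v\in Z),\qquad \dim K_v\le L\quad(v\notin Z).
$$
\end{proposition}
\begin{proof}
Replace each edge inside $Z$ by $\kappa$ parallel edges. Then $Z$ is $\kappa$-element-connected. Indeed, deleting fewer than $\kappa$ elements destroys no bundle of parallel edges, and deleting any other edge does no more harm than deleting a nonterminal end of it.

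Apply Lemma~\ref{lem:element} until no edge joins two nonterminals. The remaining nonterminals correspond to disjoint sets $B\subset V\setminus Z$, each connected in $G$. Form a hypergraph on $Z$ whose hyperedges are the parallel edges inside $Z$ and, for each $B$, the set of neighbors of $B$ in $Z$. Deleting the elements that correspond to the hyperedges meeting both $X$ and $Z\setminus X$ separates these two sets. So Lemma~\ref{lem:orient} applies and gives $O_1,\dots,O_p$.

Let $\tau=\lfloor L/p\rfloor$. Build an acyclic network with vertices $(z,i)$, where $z\in Z$ and $0\le i\le\tau$. Join $(z,i-1)$ to $(z,i)$ by $m$ parallel arcs. For every $1\le i\le\tau$, every $O_j$, and every hyperedge $e$, add an auxiliary vertex. It has one arc from $(u,i-1)$, where $u$ is the tail of $e$ in $O_j$, and $m$ arcs to each $(z,i)$, $z\in e$. The source is $(f,0)$, and the sinks are $(z,\tau)$, $z\ne f$.

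Consider a cut between the source and a sink that contains none of the bundles of $m$ arcs. Let $X_i$ be the set of $z$ such that $(z,i)$ is on the sink side. Then
$$
Z\setminus\{f\}\supset X_0\supset X_1\supset\dots\supset X_\tau\ne\emptyset,
$$
so $X_{i-1}=X_i$ for at least $\tau-n$ values of $i$. Each such $i$ contributes at least $\sum_j\delta_{O_j}(X_i)\ge p\kappa/2$ arcs to the cut. For large $L$ we have $(\tau-n)p\kappa/2\ge m$, and Lemma~\ref{lem:multicast} applies.

Now realize the labeling in $G$, in the order of increasing $i$. The label entering an auxiliary vertex is passed from the tail to the other terminals of the hyperedge. It travels either over a single edge or along a spanning tree of the corresponding set $B$. We omit any step whose vector is already in the span of the receiver. Every terminal obtains $F^m$. A nonterminal lies in at most one set $B$, so it is passed at most $p\tau\le L$ vectors.
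\end{proof}

\section{Repair with an All-Powerful Adversary}\label{sec:repair}
\subsection{The construction}
Let $G$ be $\kappa$-connected to $f$, and let $s\ge0$ be an integer with $\kappa>2s$. In the schedule of Proposition~\ref{prop:schedule}, any $s$ nonterminals affect only $sL$ of about $\kappa L/2$ dimensions. The remaining dimensions can carry a sum safely. We do not know which vertices to trust, so we try many sparse sets of terminals and tie the trials together by a Reed--Solomon code.

Let $N=(\kappa+1)^{n-1}$. For the $i$th map from $V\setminus\{f\}$ to $\{0,\dots,\kappa\}$, let $Z_i$ consist of $f$ and the vertices mapped to $0$. Say that $v$ \emph{misses} $i$ if neither $v$ nor any neighbor of $v$ is in $Z_i$. Put $q=1/(\kappa+1)$ and
$$
\Delta=\lceil e^{-1/2}N\rceil,\qquad h=\Delta-\lfloor e^{-1}N\rfloor\ge0.238N .
$$
We have $(1-q)^s\ge e^{-s/\kappa}>e^{-1/2}$ and $(1-q)^{\kappa+1}<e^{-1}$. A neighbor of $f$ misses no index, and every other $v\ne f$ has at least $\kappa$ neighbors. Therefore:
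\begin{itemize}
\item[(i)] every set $T\not\ni f$ with $|T|\le s$ is disjoint from $Z_i$ for at least $\Delta$ indices $i$;
\item[(ii)] every vertex misses at most $\Delta-h$ indices.
\end{itemize}

Apply Proposition~\ref{prop:schedule} to each $Z_i$, with $\varepsilon=10^{-3}$ and a common large $L$. Denote the subspaces of the $i$th schedule by $K_{i,v}$, and let $K_{i,T}=\sum_{v\in T}K_{i,v}$. For $L\ge500$,
$$
b:=m-sL\ge0.497(\kappa-2s)L .
$$
Choose a $b\times m$ matrix $J_i$ of rank $b$ whose row space $R_i$ satisfies
\begin{equation}\label{eq:R}
R_i\cap K_{i,T}=0\qquad\text{for all }T\subset V\setminus Z_i,\ |T|\le s .
\end{equation}
Finally, fix distinct points $z_1,\dots,z_N,\zeta_1,\dots,\zeta_h\in F$.

\begin{construction}\label{con:main}
Each vertex $v\ne f$ has a fixed $\rho\times\beta_v$ matrix $A_v$ and $M=hb$ input vectors in $F^{\beta_v}$. The inputs form the columns of $\beta_v\times b$ matrices $X_{v,1},\dots,X_{v,h}$.
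\begin{enumerate}
\item Vertex $v$ finds the polynomial $p_v$ of least degree, with matrix coefficients, such that $p_v(\zeta_j)=X_{v,j}$ for all $j$ and $p_v(z_i)=0$ whenever $v$ misses $i$. By {\rm(ii)}, $\deg p_v<\Delta$.
\item For each $i$ that it does not miss, $v$ hands $p_v(z_i)$ to one fixed vertex of $Z_i$, either a neighbor or itself.
\item For each $i$, every vertex of $Z_i$ adds up the $\rho\times m$ matrices $A_vp_v(z_i)J_i$ over the vertices $v$ assigned to it. The other vertices start with zero. These matrices are summed row by row, using Lemma~\ref{lem:reverse} with the $i$th schedule. Let $Y_i$ be the result at $f$.
\end{enumerate}
\end{construction}

This protocol is linear. Put $P=\sum_vA_vp_v$. The columns of the matrices $P(\zeta_j)$ are the $M$ sums that we want to compute.

For subspaces $U\subset F^\rho$ and $W\subset F^m$, let $U\otimes W$ be the space of $\rho\times m$ matrices with columns in $U$ and rows in $W$. Define
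$$
\cE_i(T)=F^\rho\otimes K_{i,T}+A_T\otimes R_i ,
$$
and note that $\cE_i(T\cup T')=\cE_i(T)+\cE_i(T')$.

\begin{proposition}\label{prop:main}
(a) Construction~\ref{con:main} sends at most $M\bigl(4.3\gamma+12.7\rho n/(\kappa-2s)\bigr)$ symbols, where $\gamma=\sum_v\beta_v$.

(b) If the vertices outside $T$ follow the protocol, then $Y_i-P(z_i)J_i\in\cE_i(T)$ for all $i$.

(c) Let $|T|\le s$, and let $\tilde P$ be a polynomial of degree less than $\Delta$ with $\rho\times b$ coefficients. If $\tilde P(z_i)J_i\in\cE_i(T)$ for all $i$, then every column of every $\tilde P(\zeta_j)$ lies in $A_T$.
\end{proposition}
\begin{proof}
(a) Step 2 sends at most $N\gamma b$ symbols. A vertex $v\ne f$ is in $qN$ of the sets $Z_i$, so
$$
\sum_i\dim K_{i,v}\le N(qm+L)\le1.5NL .
$$
Hence Step 3 sends at most $1.5\rho nNL$ symbols. Now use $M\ge0.238Nb$ and $b\ge0.497(\kappa-2s)L$.

(b) If $T$ meets $Z_i$, then $K_{i,T}=F^m$ and there is nothing to prove. Otherwise all the terminals are honest. In Step 2, a vertex $v\in T$ can only replace $p_v(z_i)$ by another matrix. So the matrices held by the terminals add up to $P(z_i)J_i$ plus an element of $A_T\otimes R_i$. By Lemma~\ref{lem:reverse}, Step 3 adds an element of $F^\rho\otimes K_{i,T}$.

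(c) Let $T\cap Z_i=\emptyset$. By \eqref{eq:R}, there is a linear map on $F^m$ that fixes $R_i$ pointwise and annihilates $K_{i,T}$. Applying it to the rows shows that $\tilde P(z_i)J_i\in A_T\otimes R_i$. Since $J_i$ has full row rank, the columns of $\tilde P(z_i)$ lie in $A_T$. By (i), this holds at $\Delta$ or more points $z_i$. By interpolation, it holds at every point of $F$.
\end{proof}

\subsection{Linear repair}
From now on the matrices $A_v$ are those of Lemma~\ref{lem:syndrome}, and the inputs of $v$ are the vectors $S_vc_v$ for $M$ codewords $c$. The columns of the matrices $P(\zeta_j)$ are then the vectors $\sigma(c)$.

\begin{theorem}\label{thm:linear}
Suppose that $\cC$ has a $t$-resilient repair scheme for $f$, and that $G$ is $\kappa$-connected to $f$ with $\kappa>4t$. Then there is a linear protocol that repairs $f$ against an all-powerful adversary at cost at most
$$
5\gamma+\frac{13\rho n}{\kappa-4t}.
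$$
\end{theorem}
\begin{proof}
Run Construction~\ref{con:main} with $s=2t$. The decoder looks for $M$ codewords $c'$, with associated polynomial $P'$, and a set $T'\not\ni f$ with $|T'|\le t$, such that $Y_i-P'(z_i)J_i\in\cE_i(T')$ for all $i$. By Proposition~\ref{prop:main}(b), the true codewords and the true set $T$ form a solution.

For any solution, $(P-P')(z_i)J_i\in\cE_i(T\cup T')$ for all $i$. Part (c) gives $\sigma(c-c')\in A_{T\cup T'}$ for each of the $M$ codewords, and \eqref{eq:syndrome} gives $c'_f=c_f$. The cost follows from part (a).
\end{proof}

\subsection{Repair with feedback}
With feedback it suffices to detect cheating, and this halves the connectivity required.

\begin{theorem}\label{thm:feedback}
Suppose that $\cC$ has a $t$-resilient repair scheme for $f$, and that $G$ is $\kappa$-connected to $f$ with $\kappa>2t$. Then there is a protocol with feedback that repairs $f$ against an all-powerful adversary at cost at most
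$$
5\gamma+\frac{13\rho n}{\kappa-2t}.
$$
\end{theorem}
\begin{proof}
Vertex $f$ can exchange messages reliably with any honest vertex. It uses the edge between them if there is one, and otherwise $2t+1$ internally disjoint paths and a majority vote. All instructions and reports below are sent in this way.

The codewords are handled in batches. Vertex $f$ maintains a set $Q\not\ni f$ and a counter $j$, initially empty and zero, such that
\begin{equation}\label{eq:inv}
|Q|\le2j,\qquad |Q\cap T|\ge j .
\end{equation}
In particular $j\le t$. The graph $G-Q$ is $(\kappa-2j)$-connected to $f$ and contains at most $t-j$ corrupted vertices. For the current batch, run Construction~\ref{con:main} on $G-Q$ with connectivity $\kappa-2j$ and $s=t-j$. The difference $(\kappa-2j)-2s$ is always $\kappa-2t$. Here $P=\sum_{v\notin Q}A_vp_v$. Vertex $f$ tests whether there is a polynomial $P'$ of degree less than $\Delta$ with $Y_i=P'(z_i)J_i$ for all $i$.

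Suppose that there is. Apply parts (b) and (c) of Proposition~\ref{prop:main} to the set $T\setminus Q$ and the polynomial $P'-P$. For each codeword $c$ of the batch, the corresponding column $y$ of the matrices $P'(\zeta_1),\dots,P'(\zeta_h)$ lies in $\sigma(c)+A_{T\cup Q}$. Vertex $f$ finds any $c'\in\cC$ and $T'$ with $|T'|\le t-j$ and $y\in\sigma(c')+A_{T'\cup Q}$. The true codeword and $T\setminus Q$ form such a pair. Since $|T\cup T'\cup Q|\le2(t-j)+2j=2t$, \eqref{eq:syndrome} gives $c'_f=c_f$. The batch is repaired.

Suppose that the test fails. Then $f$ asks every vertex of $G-Q$ to report its inputs and all the symbols that it sent and received in this batch. At least one of the following holds:
\begin{itemize}
\item some report violates the rules of the protocol;
\item the two ends of some edge disagree about what was sent over it.
\end{itemize}
Otherwise the reports would describe a faithful run on the reported inputs, and the test would have succeeded. In the first case, $f$ adds the author of the report to $Q$. In the second, it adds the ends of the edge other than itself. Either way it adds at most two vertices, one of which is corrupted. It increases $j$ by one, which preserves \eqref{eq:inv}, announces the new $Q$, and repeats the batch.

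There are finitely many possible sets $Q$. Take the batch size to be a large common multiple of the corresponding values of $M$, and run copies of the construction in parallel. The instructions sent after each batch are then negligible. At most $t$ tests fail in all, and the traffic caused by a failure does not depend on the number of batches. With enough batches, the cost is therefore arbitrarily close to the bound per codeword in Proposition~\ref{prop:main}(a), with $\kappa-2t$ in place of $\kappa-2s$.
\end{proof}

For uniform download, Theorem~\ref{thm:feedback} gives \eqref{eq:main}.

\subsection{Distributing a secret}
Shah, Rashmi and Ramchandran \cite{SRR} asked how cheaply a dealer can deliver secret shares over a general network. They obtained a cost linear in $n$ for networks whose vertices can be ordered so that each one not adjacent to the dealer has enough earlier neighbors. High connectivity does not imply this property, as regular graphs of large girth show. Our construction needs only connectivity.

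\begin{corollary}
Let $G$ be $\kappa$-connected to a dealer $f$, with $\kappa>2s$. The dealer can deliver Shamir shares of threshold $s+1$ to all the other vertices, at a cost of at most $5n+13(s+1)n/(\kappa-2s)$ symbols per secret. If the vertices follow the protocol, no $s$ of the recipients learn anything about the secrets.
\end{corollary}
\begin{proof}
Take $\rho=s+1$, $\beta_v=1$ and $A_v=(1,x_v,\dots,x_v^s)^\intercal$, with distinct nonzero $x_v$. Arrange the coefficient vectors of $M$ sharing polynomials as the columns of $\rho\times b$ matrices $U_1,\dots,U_h$. The dealer draws linear functionals $\lambda_1,\dots,\lambda_N$ on $F^{\rho\times m}$ uniformly at random subject to
\begin{equation}\label{eq:dual}
\sum_i\lambda_i\bigl(\tilde P(z_i)J_i\bigr)=\sum_j\operatorname{tr}\bigl(U_j^\intercal\tilde P(\zeta_j)\bigr)
\end{equation}
for all $\tilde P$ of degree less than $\Delta$. This is possible because the values $\tilde P(z_i)J_i$ determine $\tilde P$.

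Run the $i$th schedule forwards, sending the restriction of $\lambda_i$ to $F^\rho\otimes\langle g\rangle$ whenever $g$ is passed. The vertices of $Z_i$ learn $\lambda_i$. The terminal chosen for $v$ in Step 2 sends to $v$ the restriction of $\lambda_i$ to $A_{\{v\}}\otimes R_i$. Putting $\tilde P=A_vp_v$ in \eqref{eq:dual}, for arbitrary inputs $X_{v,j}$, shows that $v$ can compute its shares $A_v^\intercal U_j$. The cost is bounded as in Proposition~\ref{prop:main}(a).

A set $T$ with $|T|\le s$ sees only the restriction of $(\lambda_i)_i$ to $\bigoplus_i\cE_i(T)$. This restriction is uniform subject to those equations \eqref{eq:dual} whose arguments lie in that space. By Proposition~\ref{prop:main}(c), their right-hand sides depend only on the shares of $T$, which are independent of the secrets.
\end{proof}

\section{Bounds on the Repair Bandwidth}\label{sec:lower}
In this section $\cC$ is an MDS code with $r$ parity nodes. Let $G_{\nu,w}$ be a ring of $\nu$ cliques $V_0,\dots,V_{\nu-1}$ of size $w$, with all edges present between consecutive cliques, and let $f\in V_0$. It has $n=\nu w$ vertices and connectivity $\kappa=2w$. Whenever this graph is used we assume that $r,w\le n/4$. With $\mu=\lceil r/w\rceil$, we then have
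\begin{equation}\label{eq:mu}
(\nu-\mu)w\ge n/2,\qquad \mu w\le r+w .
\end{equation}
We will use the following consequence of the MDS property. For any set $D\not\ni f$ of $r$ vertices, the map $c\mapsto c_f$ is a bijection from the codewords supported on $D\cup\{f\}$ onto $F^l$.

\subsection{Cutset bounds}
Parts (a) and (b) below are instances of the cutset argument of \cite{Dimakis,PB22}. Part (c) is the covering argument of \cite{FLM}.

\begin{proposition}\label{prop:cut}
Consider repair protocols in which the message lengths of a fault-free run do not depend on the data.

(a) On any graph, the cost is at least $(n-1)l/r$, even if $t=0$.

(b) On $G_{\nu,w}$, the cost is at least $nl/(2\kappa)$, even if $t=0$.

(c) On $G_{\nu,w}$ with $\kappa\le2t$, no protocol of any kind repairs $f$.
\end{proposition}
\begin{proof}
If a set $D\not\ni f$ has at least $r$ vertices, it must send at least $l$ symbols per codeword to its complement. Otherwise two batches supported on $D\cup\{f\}$ and differing at $f$ would look the same from outside $D$. Averaging over all $D$ of size $r$ gives (a).

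For (b), take $D=V_{a+1}\cup\dots\cup V_{\nu-1-a}$ for $0\le2a\le\nu-1-\mu$. These sets have disjoint sets of boundary edges, and there are at least $(\nu-\mu)/2\ge n/(4w)$ of them.

For (c), let $I=V_2\cup\dots\cup V_{\nu-2}$, so that $|I|\ge r$. Take a codeword $c$ supported on $I\cup\{f\}$ with $c_f\ne0$. Unroll the ring into a two-way infinite chain and run the protocol honestly on it. Around one copy of $V_0$ the chain reads $I,V_{\nu-1},V_0,V_1,I$. Give the left copy of $I$ the data of $c$, and give zeros to all the other vertices. The view of this copy of $f$ occurs in the ring when $c$ is stored and $V_1$ is corrupted and simulates the rest of the chain. It also occurs when $0$ is stored and $V_{\nu-1}$ is corrupted. So $f$ errs in one of these cases.
\end{proof}

\begin{corollary}\label{cor:order}
Take the MSR codes of \cite{YB} with $r\ge3t\ge3$. On every $\kappa$-connected graph with $\kappa\ge3t$, every node can be repaired against an all-powerful adversary at cost at most
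$$
15\,\frac{nl}{r}+117\,\frac{nl}{\kappa}.
$$
On $G_{\nu,w}$ this is optimal up to an absolute constant. If $\kappa\ge r$, it is optimal up to an absolute constant on every $\kappa$-connected graph.
\end{corollary}
\begin{proof}
Here $\beta_v=l/(r-2t)\le3l/r$, $\rho=rl/(r-2t)\le3l$, and $\kappa-2t\ge\kappa/3$. Apply Theorem~\ref{thm:feedback} and Proposition~\ref{prop:cut}.
\end{proof}

\subsection{Linear protocols}
The quantity $\kappa-4t$ in Theorem~\ref{thm:linear} is not an artifact of the construction. The next bound is not a cutset bound: it depends on the order in which symbols are sent.

\begin{theorem}\label{thm:lower}
Let $\kappa=2w\ge4t$. Any linear protocol that repairs $f$ on $G_{\nu,w}$ against an all-powerful adversary has cost at least
$$
l\cdot\min\Bigl\{\frac{n}{4(\kappa-4t)},\ \frac{n^2}{16\kappa(2r+\kappa)}\Bigr\},
$$
where the first term is infinite if $\kappa=4t$.
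\end{theorem}
\begin{proof}
Let the protocol handle $M$ codewords. The \emph{view} of $f$ is the vector of all the symbols that it receives. The \emph{effect} of a transmitted symbol is the change in this view caused by adding $1$ to the symbol. For $v\ne f$, let $K_v$ be the span of the effects of the symbols sent by $v$, and let $K_T=\sum_{v\in T}K_v$. By linearity, the effect of a symbol received by $v$ is a combination of the effects of symbols that $v$ sends later. The data stored at $v$ contributes an element of $K_v$ to the view, and a corrupted set $T$ can add any element of $K_T$.

For $1\le i\le\nu-1$ put $U_i=K_{V_i}$. For $1\le i\le\nu-\mu$, fix $r$ vertices in $V_i\cup\dots\cup V_{i+\mu-1}$. Let $W_i$ be the space of fault-free views of the batches supported on these vertices and $f$. Then $W_i\subset U_i+\dots+U_{i+\mu-1}$, and
\begin{equation}\label{eq:W}
\dim W_i=Ml,\qquad W_i\cap K_T=0\quad\text{for }|T|\le2t .
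\end{equation}
Indeed, suppose that a nonzero such batch had its view in $K_T$. Split $T$ into two sets of size at most $t$. Corrupting the first set with this batch stored, or the second with the zero batch stored, could produce the same view. These two batches differ at $f$, a contradiction.

Put $\theta_i=\dim(W_i\cap U_i)$. By \eqref{eq:W}, $\sum_{v\in V_i\setminus T}\dim K_v\ge\theta_i$ for every $T\subset V_i$ of size $2t$. Averaging over $T$ gives
\begin{equation}\label{eq:wide}
(w-2t)\sum_{v\in V_i}\dim K_v\ge w\theta_i .
\end{equation}

Next, for $0\le i\le\nu-1$, consider the symbols exchanged between $V_i$ and $V_{i+1}$, where $V_\nu=V_0$. Let $X_i$ be the span of their effects. Call such a symbol \emph{essential} if its effect is not in the span of the effects of the later symbols exchanged between these two cliques. Let $a_i$ count the essential symbols sent by $V_i$, and $b_i$ those sent by $V_{i+1}$. Then $\dim X_i=a_i+b_i$, and $X_{i-1}+X_i\subset U_i$ for $i\ge1$.

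For $i\ge1$, the space $U_i$ is spanned by the effects of the essential symbols sent by $V_i$ to its two neighboring cliques. To see this, use induction backwards in time over all symbols sent or received by vertices of $V_i$. A symbol received in $V_i$ has its effect in the span of the effects of later such symbols, and so does an inessential symbol leaving $V_i$. Hence $\dim U_i\le a_i+b_{i-1}$, and
$$
0\le\dim U_i-\dim X_{i-1}\le a_i-a_{i-1}.
$$
Since $X_{j-1}\subset U_{j-1}\cap U_j$ for $j\ge2$, we obtain
\begin{equation}\label{eq:grow}
a_{i+\mu-1}-a_{i-1}\ge\dim(U_i+\dots+U_{i+\mu-1})-\dim U_i\ge Ml-\theta_i .
\end{equation}

Suppose first that $\theta_i\ge Ml/2$ for at least half of the indices $1\le i\le\nu-\mu$. Then $w>2t$ by \eqref{eq:wide}. The number of transmitted symbols is at least
$$
\sum_v\dim K_v\ge\frac{(\nu-\mu)wMl}{4(w-2t)}\ge\frac{nMl}{4(\kappa-4t)} .
$$

Otherwise the left side of \eqref{eq:grow} exceeds $Ml/2$ for all $i$ in a set $I$ with $|I|\ge(\nu-\mu)/2$. The sequence $(a_j)$ is nondecreasing, and each of its increments occurs in at most $\mu$ of these differences. So $a_j\ge\frac{Ml}{2\mu}\,|\{i\in I:i+\mu-1\le j\}|$. The number of transmitted symbols is then at least
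$$
\sum_{j=1}^{\nu-1}a_j\ge\frac{Ml}{2\mu}\sum_{i\in I}(\nu-\mu+1-i)\ge\frac{Ml\,|I|^2}{4\mu}\ge\frac{Ml\,(\nu-\mu)^2}{16\mu}.
$$
By \eqref{eq:mu}, this is at least $Mln^2/(64w(r+w))$, which is the second term of the bound.
\end{proof}

\begin{example}
Fix $t\ge1$ and $r>2t$, and let $n$ grow. Every $(4t+1)$-connected graph admits linear repair at cost $O(nl)$. The $4t$-connected graph $G_{\nu,2t}$ requires $\Omega(n^2l)$, which is the order achieved by relaying with no intermediate processing. With feedback, the cost on this same graph returns to $O(nl)$.
\end{example}

\section{Concluding remarks}
(1) An all-powerful adversary requires no change to the storage code. A code that corrects errors during repair in the fully connected setting can be used as it is, on any graph that is $(2t+1)$-connected, and all the protection against relays is supplied by the transmission scheme.

(2) We have determined the order of the cost, but not its exact value. When $\kappa$ is much smaller than $r$, Corollary~\ref{cor:order} is optimal for the worst graph, and a graph of small diameter may allow cheaper repair. A constant-factor characterization for each individual graph remains open. We also do not know whether the factor $1/(\kappa-2t)$ in Theorem~\ref{thm:feedback} is needed when $\kappa$ is close to $2t$.

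(3) Our bounds are amortized over many codewords, and the batches in Construction~\ref{con:main} are exponentially large in $n$. It would be useful to reach the same cost with batches of moderate size.

\appendices
\section{Proof of Lemma \ref{lem:orient}}
Let $y=(y_X)$ range over the probability distributions on the nonempty sets $X\subset Z\setminus\{f\}$, and put
$$
\varphi(y)=\max_O\sum_Xy_X\delta_O(X).
$$
We show that $\min\varphi\ge\kappa/2$. By the minimax theorem, there is then a distribution on orientations under which each $\delta_O(X)$ has mean at least $\kappa/2$. This distribution solves a rational linear program, so it can be taken rational. Clearing denominators gives $O_1,\dots,O_p$.

Each $\delta_O$ satisfies
$$
\delta_O(X\cap X')+\delta_O(X\cup X')\le\delta_O(X)+\delta_O(X').
$$
It is enough to check this for one hyperedge, according to whether its tail lies in neither, one, or both of $X,X'$. Among the minimizers of $\varphi$, take one that maximizes $\sum_Xy_X|X|^2$. Suppose that two sets $X,X'$ in its support intersect and are not nested. Moving a small equal weight from $X$ and $X'$ to $X\cap X'$ and $X\cup X'$ does not increase $\varphi$, and it increases $\sum_Xy_X|X|^2$. So any two sets in the support are disjoint or nested.

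For a hyperedge $e$, let $\cL_e$ be the family of sets in the support that meet $e$ but do not contain it. Its maximal members are pairwise disjoint. If there is at most one maximal member, choose the tail of $e$ outside it. Otherwise, some maximal member $X_0$ contains members of $\cL_e$ of total weight at most $y(\cL_e)/2$, and we choose the tail in $e\cap X_0$. In both cases, the members of $\cL_e$ that avoid the tail have weight at least $y(\cL_e)/2$. For the resulting orientation,
$$
\sum_Xy_X\delta_O(X)\ge\frac12\sum_ey(\cL_e)\ge\frac\kappa2 ,
$$
because each $X$ in the support belongs to at least $\kappa$ of the families $\cL_e$. \hfill$\square$

\end{document}
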